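# Closest pairs in a query translate: one short proof for polygons and convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a planar shape Γ. We want to store $n$ points so that the closest pair inside any translate of Γ can be reported quickly. Xue, Li, Rahul and Janardan obtained $O(n)$ space and $O(\log n)$ query time for polygons with holes. By a different argument, they obtained $O(n\log n)$ space and $O(\log^2 n)$ query time for smooth convex bodies. We give one short proof of both theorems. It yields $O(n)$ space and $O(\log n)$ query time in both cases, and needs neither smoothness nor general position. The only imported tool is the persistent search tree.

## 1. Introduction

### Previous results

Let $\Gamma\subset\mathbb R^2$ be fixed, and let $S$ be a set of $n$ points. A query is a vector $q$, and its answer is the Euclidean closest pair of $S\cap(\Gamma+q)$. Xue, Li, Rahul and Janardan [1] proved the following bounds.

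| Shape Γ | Space | Query time |
|---|---|---|
| polygon, possibly with holes | $O(n)$ | $O(\log n)$ |
| convex body with smooth boundary | $O(n\log n)$ | $O(\log^2 n)$ |

I know of no other proof of these theorems and no improvement of them. In 2025, Biniaz et al. [3] listed quadrants, halfplanes [2] and translates of a polygon as the only ranges for which linear-size structures were previously known.

We use the conventions of [1]:

- The boundary of a polygon consists of disjoint simple cycles.
- A convex body is a compact convex set with nonempty interior. Its intersection with a given line can be computed in $O(1)$ time.
- Constants may depend on Γ, and a real number occupies one word.
- The bounds concern space and worst-case query time. Preprocessing time is not considered.

### What is new

**Theorem.** *Let Γ be a fixed polygon, possibly with holes, or any fixed convex body. Every set of $n$ points can be stored in $O(n)$ space so that the closest pair in a query translate of Γ can be reported in $O(\log n)$ time.*

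This contains both theorems of [1]. For convex bodies, including discs, it saves a logarithmic factor in both bounds and removes the smoothness assumption.

The proof in [1] has three separate geometric parts:

- Wedges are handled by planarity and a case analysis of angles.
- Complements of wedges are handled by an acyclicity lemma and a bound for halfplanes from [4].
- Smooth convex bodies need a non-crossing theorem, a long proof that certain intersections of translates are pseudo-discs, and the union and $\le k$-level bounds for pseudo-discs.

That proof also uses two range-reporting structures.

We replace all of this by one argument. Near any boundary point, a polygon or convex body is the region above the graph of a convex or concave Lipschitz function. For translates of such a region, only linearly many pairs can be answers (Lemma 2). During a sweep, each of these pairs appears and disappears only $O(1)$ times (Lemma 3). A persistent search tree therefore stores the whole sweep in linear space. A grid then assembles the local answers.

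### Ideas taken from earlier work

Counting the possible answers is the approach of [1, 2], and localizing with a grid is done for polygons in [1]. The three-edge path in Lemma 2 is modelled on the argument of [1] for complements of wedges. Our treatment of steep pairs is the usual Yao-graph observation, as used for example in [5]. Lemma 1 is the "ABA-free" property of Keszegh and Pálvölgyi [6]. Everything we need from these sources is proved below.

We use the following standard result, which [1] also uses for point location.

**Persistent search trees** (Sarnak and Tarjan [7]). *Start with the empty set and perform $N$ insertions and deletions of keys from a totally ordered universe. Balanced binary search trees for all the intermediate sets can be stored in $O(N)$ total space. Any one of them can be searched from its root in $O(\log N)$ worst-case time.*

### Notation

We write $ab$ for the pair $\{a,b\}$ and $|ab|$ for its length. Order the pairs by length, breaking ties lexicographically by the indices of their points, and call this order $\prec$.

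For a finite set $X$, let $\operatorname{cp}(X)$ be its first pair in this order. If $|X|\le1$, put $\operatorname{cp}(X)=X$. Clearly,

$$\operatorname{cp}(X)\subseteq Y\subseteq X\quad\Longrightarrow\quad \operatorname{cp}(Y)=\operatorname{cp}(X).\tag{1}$$

## 2. Translates of a basic region

A *basic region* is a set that, in some orthonormal coordinate system, has the form
$$E=\{(x,y): y\ge f(x)\},$$
where $f:\mathbb R\to\mathbb R$ is Lipschitz, is convex or concave, and can be evaluated in $O(1)$ time.

**Proposition.** *Fix a basic region $E$. Any set $P$ of $m$ points can be stored in $O(m)$ space so that, given $q$, the set $\operatorname{cp}(P\cap(E+q))$ can be found in $O(\log m)$ time.*

Let the integer $L\ge1$ be a Lipschitz constant for $f$. Put $\sigma=1$ if $f$ is convex, and $\sigma=-1$ otherwise. Write the query as $q=(\sigma t,s)$, and think of $t$ as time. The *height* of a point $p=(x_p,y_p)$ at time $t$ is
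$$h_p(t)=y_p-f(x_p-\sigma t).$$
Then $P\cap(E+q)$ is the *range*
$$R(t,s)=\{p\in P: h_p(t)\ge s\}.$$

We need only two properties of heights.

**(M)** If $x_a\le x_b$, then $h_b(t)-h_a(t)$ is nondecreasing in $t$.

**(S)** If $y_b-y_a>L|x_b-x_a|$, then $h_b(t)>h_a(t)$ for all $t$. We call such a pair *steep*, with *lower point* $a$.

Property (M) holds because, for $\delta\ge0$, the increment $f(u+\delta)-f(u)$ is nondecreasing in $u$ when $f$ is convex, and nonincreasing when $f$ is concave. Property (S) follows directly from the Lipschitz condition.

**Lemma 1.** *Let $a,b,c\in P$ satisfy $x_a\le x_b\le x_c$. There are no two ranges whose intersections with $\{a,b,c\}$ are $\{a,c\}$ and $\{b\}$.*

*Proof.* Suppose such ranges occur at times $t$ and $t'$, respectively. Then $h_b-h_a$ is negative at $t$ and positive at $t'$, so $t<t'$ by (M). But $h_c-h_b$ is positive at $t$ and negative at $t'$, so $t'<t$. ∎

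### There are few possible answers

Call a pair a *candidate* if it is $\operatorname{cp}(R)$ for some range $R$.

**Lemma 2.** *There are at most $(4L+3)m$ candidates.*

*Proof.* By (S), a range containing $a$ contains every steep pair with lower point $a$. Only the first of these pairs can be a candidate. So there are at most $m$ steep candidates.

The remaining candidates have slopes in $[-L,L]$. Divide them into $2L+1$ classes according to the floor of the slope. It suffices to show that each class has at most $2m$ members.

Fix a class. The *width* of a pair is the difference between its $x$-coordinates. Let each point mark one widest member of the class having it as left endpoint, and one widest member having it as right endpoint, when these exist. At most $2m$ pairs are marked. We claim that every member is marked.

Suppose $ab$ is unmarked, with $x_a<x_b$. Let $ab'$ be the pair marked by $a$ as left endpoint, and let $a'b$ be the pair marked by $b$ as right endpoint. Then $a'\ne a$, $b'\neq b$, and
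$$x_{a'}\le x_a<x_b\le x_{b'}.$$

Let $w$ be the point of the segment from $a$ to $b'$ with $x_w=x_b$. The slopes of $ab$ and $ab'$ differ by less than 1, so $|bw|<x_b-x_a\le|aw|$. Hence $|bb'|\le|bw|+|wb'|<|ab'|$. Together with the same argument at the other end, this gives
$$|bb'|<|ab'|\qquad\text{and}\qquad |a'a|<|a'b|.\tag{2}$$

Choose ranges $R,R'$ with $\operatorname{cp}(R)=ab'$ and $\operatorname{cp}(R')=a'b$. By (2), $b\notin R$ and $a\notin R'$.

- If $|ab'|\le|a'b|$, then $|bb'|<|a'b|$, so $b'\notin R'$. The ranges $R,R'$ meet $\{a,b,b'\}$ in $\{a,b'\}$ and $\{b\}$.
- Otherwise $|a'a|<|ab'|$, so $a'\notin R$. The ranges $R',R$ meet $\{a',a,b\}$ in $\{a',b\}$ and $\{a\}$.

Both cases contradict Lemma 1. ∎

### Each answer appears only a few times

For a pair $e=ab$, put $h_e(t)=\min\{h_a(t),h_b(t)\}$. Thus $e\subseteq R(t,s)$ exactly when $h_e(t)\ge s$.

Call $e$ *active* at time $t$ if $e=\operatorname{cp}(R(t,h_e(t)))$. Equivalently,
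$$h_{e'}(t)<h_e(t)\quad\text{for every pair } e'\prec e \text{ of } P.\tag{3}$$
Only candidates are ever active. In what follows, an interval may be unbounded or a single point, and need not contain its endpoints.

**Lemma 3.** *The set of times at which a given pair is active is a union of at most $16L+2$ intervals.*

*Proof.* Let the pair be $e=ab$, with length $\ell$. Put
$$R_a(t)=R(t,h_a(t)),\qquad T_a=\{t:\operatorname{cp}(R_a(t))=e\},$$
and define $T_b$ in the same way. The pair $e$ is active exactly on $T_a\cup T_b$. By symmetry, it suffices to show that $T_a$ has at most $8L+1$ connected components.

Watch $R_a(t)$ as $t$ increases. By (M), a point $p$ with $x_p\ge x_a$ never leaves it, and a point with $x_p\le x_a$ never enters it. By (S), a point forming a steep pair with $a$ neither enters nor leaves.

If $T_a$ has at least $k+1$ components, there are times
$$t_0<u_1<t_1<\dots<u_k<t_k,\qquad t_i\in T_a,\quad u_i\notin T_a.$$
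Fix $i\ge1$. No point leaves and later returns, so $e\subseteq R_a(u_i)$. Since $u_i\notin T_a$, the pair $e_i=\operatorname{cp}(R_a(u_i))$ precedes $e$. It is therefore contained in neither $R_a(t_{i-1})$ nor $R_a(t_i)$.

So one point $d_i$ of $e_i$ enters between $t_{i-1}$ and $u_i$, and one point $c_i$ of $e_i$ leaves between $u_i$ and $t_i$. It follows that $x_{c_i}<x_a<x_{d_i}$ and that $ad_i$ is not steep. As $|c_id_i|\le\ell$, we obtain
$$0<x_{d_i}-x_a\le\ell,\qquad |y_{d_i}-y_a|\le L\ell.$$

Thus $d_1,\dots,d_k$ lie in one $\ell\times2L\ell$ rectangle. They enter at different times and never leave, so they are distinct points of $R_a(t_k)$. The closest pair of that range is $e$, so their mutual distances are at least $\ell$. The rectangle is covered by $8L$ squares of side $\ell/2$, each containing at most one $d_i$. Hence $k\le8L$. ∎

### Proof of the Proposition

Sweep $t$ from $-\infty$ to $+\infty$, keeping the active pairs in a persistent search tree ordered by $\prec$.

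By Lemmas 2 and 3, there are $O(m)$ maximal intervals of activity in total. Each causes one insertion and at most one deletion, so the persistent tree takes $O(m)$ space. The interval endpoints divide the time axis into $O(m)$ single points and open intervals, on each of which the active set is constant. Store these pieces in a sorted array, each with a pointer to its version of the tree.

Given $(t,s)$, find the version for time $t$ by binary search. By (3), the heights $h_e(t)$ of its pairs increase along the order $\prec$. One descent from the root therefore finds the first active pair with $h_e(t)\ge s$, or shows that there is none. This takes $O(\log m)$ time.

If $R(t,s)$ has fewer than two points, no pair is found. Otherwise its closest pair $e$ satisfies
$$h_{e'}(t)<s\le h_e(t)\quad\text{for all } e'\prec e.$$
So $e$ is active by (3), and it is the pair found.

It remains to report the point of a one-point range. Before building the structure, add a dummy point $z$ far above $P$. Choose it so high that, for every $p\in P$, the pair $pz$ is steep and is longer than the diameter of $P$. By (S), every range containing a point of $P$ also contains $z$. With $X=P\cap(E+q)$, the search now returns

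- $\operatorname{cp}(X)$ if $|X|\ge2$,
- $pz$ if $X=\{p\}$,
- nothing if $X$ is empty.

Discarding $z$ gives $\operatorname{cp}(X)$ in every case. ∎

## 3. Proof of the Theorem

### The shape is locally basic

**Lemma 4.** *Let Γ be a polygon, possibly with holes, or a convex body. Every $p\in\Gamma$ is the centre of an open disc $B$ such that $\Gamma\cap B=E\cap B$ for some basic region $E$.*

*Proof.* If $p$ is an interior point, take $B\subseteq\Gamma$ and a halfplane $E\supseteq B$. Now let $p$ be a boundary point, and make it the origin.

Near $p$, a polygon is a sector of some angle $\theta\in(0,2\pi)$. Point the $y$-axis along the bisector of that sector and take $f(x)=\cot(\theta/2)\,|x|$. This function is Lipschitz, and is convex or concave.

For a convex body, point the $y$-axis at an interior point $(0,c)$, where $c>0$. Choose $r\in(0,c)$ so that $[-r,r]\times\{c\}$ lies in the interior of Γ. The function
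$$g(x)=\min\{y:(x,y)\in\Gamma\}$$
is convex on an open interval containing $[-r,r]$. It therefore has supporting lines of finite slope at $\pm r$. Let $f$ equal $g$ on $[-r,r]$ and follow these two lines outside it.

Then $f$ is convex and Lipschitz, and it can be evaluated with at most one intersection of Γ with a line. For $|x|\le r$ and $y\le c$, convexity gives $(x,y)\in\Gamma$ if and only if $y\ge f(x)$. So the disc of radius $r$ works. ∎

By compactness, we can choose finitely many of these discs $B_j$, with basic regions $E_j$, so that the concentric open discs of half the radius cover Γ. Let $\lambda$ be half the smallest radius of the $B_j$. Then

$$\text{every set of diameter at most }\lambda\text{ that meets }\Gamma\text{ lies in some }B_j.\tag{4}$$

All these choices depend only on Γ.

### The data structure

Partition the plane into half-open square cells of side $\varepsilon=\lambda/8$. For a cell $C$, let $C^*$ be the $5\times5$ block of cells centred at $C$. Its diameter is $5\sqrt2\,\varepsilon<\lambda$.

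For every cell $C$ containing a point of $S$, and every $j$, build the structure of the Proposition for $E_j$ twice: once on $S\cap C$ and once on $S\cap C^*$. Also keep a sorted array of the nonempty grid columns, and for each such column a sorted array of its nonempty cells.

Every point lies in one cell and 25 blocks, and there are $O(1)$ indices $j$. The total space is therefore $O(n)$.

### The query

Let $X=S\cap(\Gamma+q)$.

1. By binary search, find the nonempty cells meeting the bounding box of $\Gamma+q$. There are $O(1)$ of them, in $O(1)$ columns.
2. For each such cell $C$, look for a $j$ such that $B_j+q$ contains the four corners of $C^*$. If there is none, then $C$ misses $\Gamma+q$ by (4), and we skip it. Otherwise $\Gamma+q$ and $E_j+q$ agree on $C^*$. Query the two structures for $C$ and $j$ to obtain $\operatorname{cp}(X\cap C)$ and $\operatorname{cp}(X\cap C^*)$.
3. Let $Y\subseteq X$ be the set of the $O(1)$ points obtained. Compute $\operatorname{cp}(Y)$ by brute force and return it.

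The total time is $O(\log n)$.

### Correctness

By (1), it suffices to show that every $a\in\operatorname{cp}(X)$ belongs to $Y$. Let $C$ be the cell containing $a$. This cell is nonempty and meets $\Gamma+q$, so its structures are queried in Step 2.

If $X\cap C=\{a\}$, then $a\in\operatorname{cp}(X\cap C)\subseteq Y$.

Otherwise $C$ contains two points of $X$, so the pair $\operatorname{cp}(X)$ has length at most $\sqrt2\,\varepsilon<2\varepsilon$. Since one of its points lies in $C$, both lie in $C^*$. By (1), $\operatorname{cp}(X)=\operatorname{cp}(X\cap C^*)\subseteq Y$.

This proves the Theorem. ∎

**Remark.** The proof uses only that Γ is compact and satisfies the conclusion of Lemma 4. The same bounds therefore hold for every such shape, for example a fixed annulus.
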